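\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{framed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Blinded Games for Any Number of Players:\\ Independent Keys and at Most One Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}
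\maketitle

\begin{abstract}
Hub\'a\v{c}ek and Park showed that players who act through encrypted actions can implement coarse correlated equilibria without a trusted mediator. For computationally unbounded players, their result needs private channels and at least four players, or six for sequential equilibrium.

We remove these restrictions. In every finite game with at least two players, the payoffs of every coarse correlated equilibrium are achieved exactly by a sequential equilibrium of a blinded game, with no computational assumption and at most one round of broadcast. This holds even though the players' keys are generated independently of one another. Two players need no communication at all: it is enough that each knows the other's key.

We also show that the result cannot be strengthened in three natural ways. With independent keys, two players can match the payoffs but not always the distribution of play; three or more players cannot always dispense with communication; and three players cannot always succeed if they are only shown each other's keys.
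\end{abstract}

\section{Introduction}\label{sec:intro}

Correlated equilibrium \cite{Aum74} and coarse correlated equilibrium \cite{MV78} can offer higher payoffs than Nash equilibrium, but both are defined with the help of a mediator. This work is about how much of the mediator can be removed when the players have unlimited computing power.

\paragraph{Coarse correlated equilibrium.}
A mediator draws an action profile from a public distribution $\alpha$. Each player either lets the mediator act for him, or acts alone without learning anything about the draw. If no player gains by acting alone, then $\alpha$ is a coarse correlated equilibrium. A player who saw his part of the draw might well want to change it, so ordinary advice does not implement such an equilibrium.

\paragraph{Blinded games.}
Hub\'a\v{c}ek and Park \cite{HP14} proposed to give the advice in encrypted form. A player hands a ciphertext to a proxy, which decrypts it and plays the result. If the encryption is non-malleable, the player can follow the advice or ignore it, but cannot usefully modify it. In their information-theoretic construction, the proxy's key is secret-shared among the players, who produce the ciphertexts by secure multi-party computation.

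\begin{example}\label{ex:swap}
Let $\alpha$ be the distribution of $\sigma(s)$, where $s$ is uniform in $\ZZ_L$. Give the proxies of Alice and Bob independent uniform keys $k_1,k_2\in\ZZ_L$, and tell each player the \emph{other's} key. Each player submits the key he knows. Each proxy adds the submission to its own key, and plays its component of $\sigma(k_1+k_2)$. The outcome is distributed as $\alpha$, and neither player knows anything about it. This is not yet an equilibrium: by submitting $k_2+1$, Alice can deviate in a way that is correlated with Bob's action. Our first protocol replaces addition by an operation that makes such deviations useless.
\end{example}

\subsection{Our results}

We study the following question.
\begin{center}
\emph{How many players, and how much communication, are needed to implement\\ all coarse correlated equilibria of a blinded game unconditionally?}
\end{center}
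The answer in \cite{HP14} is four players for Nash equilibrium and six for sequential equilibrium, with a multi-round protocol over private channels. That paper regards both the four players and the private channels as necessary, on the basis of \cite{Bar92,AH03}. Those impossibility results concern games without keys or proxies, and we show that they do not carry over.

The question needs a limit on the setup, since a single dealer who knows every key could simply hand out encrypted advice. We require that each player's key be generated and shared by its own dealer, \emph{independently} of all the others. No dealer can then encrypt anything for another dealer's proxy. The simplest setups of this kind, which we call \emph{open}, just show each key to all players except its owner.

Our main result (Theorem~\ref{thm:main}) is that every coarse correlated equilibrium of every finite game, including those with irrational probabilities, is payoff-equivalent to a sequential equilibrium of a blinded game with independent keys.
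\begin{itemize}
\item For two players, an open setup and no communication suffice. No threats of any kind are used.
\item For three or more players, one round of broadcast suffices, and the distribution of play is reproduced exactly.
\end{itemize}
The first construction works for any number of players unless two of them satisfy a certain equality (Theorem~\ref{thm:silent}). The setups can be made without knowing which equilibrium will be played (Corollary~\ref{cor:oblivious}).

One would like a single statement that combines the best of both items: exact distributions, no communication and open setups, for any number of players. We prove that this is false, and that each difference between the two items is forced (Section~\ref{sec:limits}). Two players cannot always reproduce the distribution, however long they talk. Three or more players cannot always reproduce the payoffs in silence. Three players cannot always reproduce the payoffs from an open setup, even with private channels. The last fact is perhaps surprising, since open setups do suffice for two players and, for rational equilibria, for four or more.

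\subsection{Relation to prior work}

\paragraph{Blinded games.}
The model and the use of non-malleability are due to \cite{HP14}. Our setting differs from their information-theoretic one in two respects. They use one key with a threshold sharing, whereas we use independent keys and choose how each is shared. They state their theorem for any perfectly non-malleable scheme, whereas we choose the scheme. They also treat computationally bounded players, in any number, assuming public-key encryption and secure computation. There, two players avoid empty threats only when each gets at least his worst Nash payoff. We need neither the assumptions nor this condition, but our setup is more than a public key.

\paragraph{Cheap talk.}
Without keys or proxies, four players can implement all rational correlated equilibria \cite{Bar92,For90}. Gerardi \cite{Ger04} obtained sequential equilibria with five players, and Geffner and Halpern \cite{GH23} with four. Irrational probabilities are treated for five or more players in \cite{Irr25}. The bound of four is optimal in that model \cite{ADH08}, and two players obtain only the convex hull of the Nash payoffs \cite{AH03,WRI13}. Fewer players can do more with computational assumptions \cite{DHR00,HNR13} or authenticated messages \cite{Che23}, by threatening to punish a deviator. Applying \cite{GH23} to the construction of \cite{HP14} would be the natural way to lower six players to four. It would not reach two or three players, or a single broadcast round.

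\paragraph{Techniques.}
The function that replaces addition in Example~\ref{ex:swap} is in the spirit of non-malleable extractors \cite{DW09,CG14}. Those have a small error, which can destroy an exact equilibrium, so we need a version with no error for one of the players. Our second protocol uses precomputed oblivious transfer \cite{Bea95} and masked truth tables (compare \cite{IKMOP13}). It also uses the familiar fact that a dispute between two parties clears the third (compare \cite{HMP00}). The last step of our impossibility proofs is the classical trace argument of Jacobson \cite{Jac35}.

\subsection{Organization}
Sections~\ref{sec:gt} and~\ref{sec:crypto} contain background and two basic tools. Section~\ref{sec:blinded} defines blinded games with independent keys. The protocols are in Section~\ref{sec:protocols} and the impossibility results in Section~\ref{sec:limits}. Appendix~\ref{app:real} extends the first protocol to irrational probabilities.

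\subsection{Notation}
We write $\Delta(S)$ for the set of distributions on a finite set $S$. For $\beta\in\Delta(S)$, let $\diag\beta$ be the distribution of $(s,s)$ when $s\sim\beta$. A distribution is \emph{rational with denominator $L$} if its values are multiples of $1/L$. Distances between distributions are in total variation.

\section{Game-theoretic background}\label{sec:gt}

A finite game $\Gamma$ has players $1,\dots,n$, finite action sets $A_i$, and utilities $u_i:A\to\RR$, where $A=A_1\times\dots\times A_n$. We extend $u_i$ linearly to distributions. The marginals of $\alpha\in\Delta(A)$ on player $i$ and on the other players are $\alpha_i$ and $\alpha_{-i}$.

\begin{definition}[Coarse correlated equilibrium]
A distribution $\alpha\in\Delta(A)$ is a \emph{coarse correlated equilibrium} if $u_i(\alpha)\ge u_i(\nu\times\alpha_{-i})$ for all $i$ and all $\nu\in\Delta(A_i)$. Player $i$ is \emph{tight} at $\alpha$ if $u_i(\alpha)=u_i(\alpha_i\times\alpha_{-i})$.
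\end{definition}

\begin{lemma}\label{lem:basic}
Let $\alpha$ be a coarse correlated equilibrium.
\begin{enumerate}
\item If $\beta=\lambda\alpha+(1-\lambda)\,\nu\times\alpha_{-i}$, where $\nu\in\Delta(A_i)$ and $\lambda\le1$ may be negative, then $u_i(\beta)\le u_i(\alpha)$.
\item If $n=2$ and both players are tight, then $\alpha_1\times\alpha_2$ is a Nash equilibrium with the same utility profile as $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), $u_i(\alpha)-u_i(\beta)=(1-\lambda)\big(u_i(\alpha)-u_i(\nu\times\alpha_{-i})\big)\ge0$. For (2), $u_i(\nu\times\alpha_{-i})\le u_i(\alpha)=u_i(\alpha_1\times\alpha_2)$ for every $\nu$.
\end{proof}

\begin{definition}[Sequential equilibrium \cite{KW82}]
A profile of behavioral strategies in a finite extensive game is a \emph{sequential equilibrium} if it is optimal at every information set, under beliefs that are limits of the Bayesian beliefs of completely mixed profiles converging to it.
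\end{definition}

In one case we use an infinite game, in which the players receive signals and then make one simultaneous move. There we call an equilibrium sequential if each player's move is optimal for every value of his signal.

\section{Cryptographic background}\label{sec:crypto}

We use two kinds of one-time secret-key encryption.

\subsection{The permutation cipher}
The key is a uniformly random permutation $\pi$ of $A_i$, and the encryption of $a_i$ is $\pi(a_i)$. This scheme is perfectly secure and perfectly non-malleable in the sense used in \cite{HP14}. We need only the following consequence.

\begin{lemma}\label{lem:perm}
Let $\alpha$ be a coarse correlated equilibrium, let $a\sim\alpha$, and let $\pi$ be independent of $a$. Conditioned on $\pi(a_i)=c$, the profile $a$ has distribution $\alpha$, and $\E[u_i(\pi^{-1}(c'),a_{-i})]\le u_i(\alpha)$ for every $c'$.
\end{lemma}
\begin{proof}
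The ciphertext is uniform whatever $a$ is, which gives the first statement and the case $c'=c$. If $c'\ne c$, then given $a$ the action $\pi^{-1}(c')$ is uniform on $A_i\setminus\{a_i\}$. Apply Lemma~\ref{lem:basic}(1) with $\nu$ uniform and $\lambda=-1/(|A_i|-1)$.
\end{proof}

\subsection{Non-malleable colorings of the projective line}
Let $q$ be a prime, let $Z$ be the projective line over $\FF_q$, and put $m=|Z|=q+1$. The group $G=\mathrm{PGL}_2(\FF_q)$ has fewer than $m^3$ elements and acts on $Z$. A uniformly random element maps any two distinct points to a uniformly random pair of distinct points. An element other than the identity fixes at most two points. Let $B_m$ be the set of distributions on $A$ with denominator $m$, and put $\eps_m=|A|^2(m^{2/3}+4)/m$.

\begin{lemma}\label{lem:color}
For every sufficiently large prime $q$ there are maps $h_\beta:Z\to A$, for $\beta\in B_m$, with the following properties, where $k$ is uniform in $G$.
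\begin{enumerate}
\item Each $a\in A$ has exactly $m\beta(a)$ preimages under $h_\beta$.
\item If $z\ne z'$, then $(h_\beta(kz),h_\beta(kz'))$ has distribution $(m\,\beta\times\beta-\diag\beta)/(m-1)$.
\item If $(\beta,g,z)\neq(\beta',g',z')$ are in $B_m\times G\times Z$, then the distribution of $(h_\beta(gkz),h_{\beta'}(g'kz'))$ is within $\eps_m$ of $\beta\times\beta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $\beta$ independently, let $h_\beta$ be a fixed map satisfying (1), composed with a uniformly random permutation of $Z$. Property (2) follows from (1) by counting pairs of distinct points. So does (3) when $z\ne z'$, since $(kz,kz')$ is then within $1/m$ of uniform on $Z^2$.

When $z=z'$, the point $kz$ is uniform. Fix $(\beta,g)\ne(\beta',g')$ and $a,a'\in A$, and let
\[ N=\#\{y\in Z: h_\beta(gy)=a,\ h_{\beta'}(g'y)=a'\}. \]
If $\beta\ne\beta'$, then $\E N=m\beta(a)\beta'(a')$. If $\beta=\beta'$, then $gy=g'y$ for at most two points $y$, and every other $y$ is counted with probability within $1/(m-1)$ of $\beta(a)\beta(a')$. In both cases $|\E N-m\beta(a)\beta'(a')|\le4$.

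The count $N$ depends on at most two of the random permutations, and a transposition in either changes it by at most $4$. Revealing their values one at a time gives a martingale with at most $2m$ steps, each of size at most $4$. By Azuma's inequality,
\[ \Pr\big[|N-\E N|>m^{2/3}\big]\le2\exp(-m^{1/3}/64). \]
There are only polynomially many choices of $(\beta,g,\beta',g',a,a')$, because $|B_m|\le(m+1)^{|A|}$. So for large $m$ some choice of the maps avoids all these events, and it satisfies (3).
\end{proof}

\section{Blinded games with independent keys}\label{sec:blinded}

\begin{definition}[Setup]
A \emph{setup} consists of the following for each player $j$: a ciphertext space $C_j$; a public map $\Dec_j$ taking a key and a ciphertext to an action in $A_j$; and a \emph{dealer}, who draws a key $k_j$ together with one private \emph{share} for each player. The draws of different dealers are independent. The setup is \emph{open} if dealer $j$ gives $k_j$ to every player $i\ne j$, and nothing to player $j$.
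\end{definition}

Keys, shares and ciphertexts lie in standard Borel spaces, and all maps are measurable. The setup is \emph{finite} if these spaces are finite.

\begin{definition}[Blinded extension]
Given a setup, a \emph{blinded extension} of $\Gamma$ is played as follows. The players receive their shares. They talk for a fixed finite number of rounds, possibly zero, using finite message sets; messages within a round are simultaneous. Then each player $j$ simultaneously submits an element of $A_j\sqcup C_j$. An action is played as it is, and a ciphertext $c$ is played as $\Dec_j(k_j,c)$. The \emph{outcome} of a strategy profile is the resulting distribution on $A$, and utilities are those of $\Gamma$.
\end{definition}

As in \cite{HP14}, a player is always free to act in the clear. The proxies send nothing to the players or to each other, and any fixed profile of submissions decrypts to independent actions. In our protocols every key is known to players other than its owner, so decryptions can be checked once the submissions are published.

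\section{Our protocols}\label{sec:protocols}

\begin{theorem}\label{thm:main}
Let $\alpha$ be a coarse correlated equilibrium of a finite game with $n\ge2$ players.
\begin{enumerate}
\item If $n=2$, there is an open setup whose extension without talk has a sequential equilibrium with the same utility profile as $\alpha$. The setup is finite if $\alpha$ is rational.
\item If $n\ge3$, there is a finite setup whose extension with one round of broadcast has a sequential equilibrium with outcome $\alpha$.
\end{enumerate}
\end{theorem}

Part (1) follows from Theorem~\ref{thm:silent} below, unless both players are tight. In that case, by Lemma~\ref{lem:basic}(2), they can play $\alpha_1\times\alpha_2$ in the clear. Part (2) is Theorem~\ref{thm:broadcast}.

\subsection{Protocol without communication}

Let $\alpha$ be rational with denominator $L$. By Dirichlet's theorem there are arbitrarily large primes $q\equiv-1\pmod L$, and for these $\alpha\in B_m$. Let $h=h_\alpha$ be given by Lemma~\ref{lem:color}, let $h_i$ be its $i$th component, and fix a point $o\in Z$.

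\begin{framed}
\begin{center}\textbf{Protocol 1.} Implementing $\alpha$ without talk\end{center}
The setup is open, and each key $k_i$ is uniform in $G$. The ciphertext spaces are $C_1=Z$ and $C_i=G\times Z$ for $i\ge2$, with
\[ \Dec_1(k_1,z)=h_1(k_1z),\qquad \Dec_i(k_i,(g,z))=h_i(gk_iz). \]
\begin{enumerate}
\item Player $1$ submits $k_2\cdots k_n\,o$.
\item Each player $i\ge2$ submits $(k_1\cdots k_{i-1},\ k_{i+1}\cdots k_n\,o)$.
\end{enumerate}
\end{framed}

These maps are the decryption algorithms of perfectly secure schemes on the supports of the $\alpha_i$. To encrypt $a_i$, choose a uniformly random ciphertext that decrypts to it. Under each key a fraction $\alpha_i(a_i)$ of the ciphertexts do so, and each ciphertext does so under a fraction $\alpha_i(a_i)$ of the keys. Hence the encryption of any $a_i$ is uniform.

\begin{theorem}\label{thm:silent}
Let $n\ge2$, and let $\alpha$ be a coarse correlated equilibrium at which at most one player is tight. Then there is an open setup whose extension without talk has a sequential equilibrium with outcome $\alpha$. The setup is finite if $\alpha$ is rational.
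\end{theorem}
\begin{proof}
We treat rational $\alpha$ here and the general case in Appendix~\ref{app:real}. Number the players so that $2,\dots,n$ are not tight, and take $q$ so large that
\begin{equation}\label{eq:gap}
\eps_m\,(\max u_i-\min u_i)\le u_i(\alpha)-u_i(\alpha_i\times\alpha_{-i})\qquad\text{for all }i\ge2 .
\end{equation}
If all players follow Protocol 1, they play the profile $a=h(k_1\cdots k_n\,o)$.

Fix a player $i$ and any value of the other keys, which is all that he knows. Since $k_i$ is uniform, so is the point $k_1\cdots k_n\,o$, and thus $a\sim\alpha$. Following the protocol therefore gives him $u_i(\alpha)$, and no action in the clear gives more. It remains to consider a different ciphertext.

Suppose $i=1$. By Lemma~\ref{lem:color}(2), the resulting profile has distribution $\lambda\alpha+(1-\lambda)\,\alpha_1\times\alpha_{-1}$ with $\lambda=-1/(m-1)$. By Lemma~\ref{lem:basic}(1) he does not gain.

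Suppose $i\ge2$. By Lemma~\ref{lem:color}(3), the resulting profile is within $\eps_m$ of $\alpha_i\times\alpha_{-i}$. By \eqref{eq:gap} he does not gain.
\end{proof}

\begin{remark}
If several players are tight, the same proof shows that Protocol 1 is an $\eps$-equilibrium, for any prescribed $\eps>0$ and large $q$. Also, with two players the protocol needs no dealers. Each player may choose the key of his opponent's proxy and deliver it privately. The proof shows that every choice gives him the same payoff, so choosing uniformly is optimal.
\end{remark}

\subsection{Protocol with one round of broadcast}

Now let $n\ge3$, and let $\alpha$ be any coarse correlated equilibrium. Write $\alpha$ as the distribution of $\sigma(s)$, where $\sigma:\ZZ_L\to A$ and the \emph{seed} $s$ has distribution $p$ on $\ZZ_L$. If $\alpha$ is rational we may take $p$ uniform. Identify each $A_j$ with a cyclic group.

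Players $1,2,3$ are the \emph{speakers}. Dealer $l\in\{1,2,3\}$ draws a seed, but can encrypt only for player $l$. Every other player obtains his ciphertext from a table announced by the speakers, of which he can read one entry. The three instances run simultaneously, and the one to be used is chosen afterwards. A speaker thus never knows, when he speaks, that he will be trusted.

\begin{framed}
\begin{center}\textbf{Protocol 2.} Implementing $\alpha$ with one broadcast round\end{center}
The key $k_j$ consists of three independent uniform permutations $\pi_j^1,\pi_j^2,\pi_j^3$ of $A_j$, and is shown to all players but $j$. A ciphertext $(l,c)$ decrypts to $(\pi_j^l)^{-1}(c)$.

Each dealer $l\in\{1,2,3\}$ also draws $s^l\sim p$, and gives $c_l^l=\pi_l^l(\sigma_l(s^l))$ to player $l$. For each $j\ne l$, he draws a uniform $w_j^l\in\ZZ_L$ and a uniform function $r_j^l:\ZZ_L\to A_j$, all independently. He gives $w_j^l$ and $r_j^l(w_j^l)$ to player $j$. He gives $\tau_j^l=s^l-w_j^l$ and $r_j^l$ to the speakers other than $j$.
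\begin{enumerate}
\item Each speaker $i$ broadcasts, for all $l\in\{1,2,3\}$ and $j\notin\{i,l\}$, the table
\[ T_j^l(w)=\pi_j^l\big(\sigma_j(\tau_j^l+w)\big)+r_j^l(w),\qquad w\in\ZZ_L. \]
\item Two speakers \emph{conflict} if they announce different versions of some table. If there is no conflict, the \emph{leader} is player $1$. Otherwise it is the least speaker such that the other two conflict.
\item The leader $l$ submits $(l,c_l^l)$. Each $j\ne l$ submits $(l,\,T_j^l(w_j^l)-r_j^l(w_j^l))$, using the leader's version of $T_j^l$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:broadcast}
The extension defined by Protocol 2 has a sequential equilibrium with outcome $\alpha$.
\end{theorem}
\begin{proof}
Let $\omega$ be the dealers' draw, $x_i(\omega)$ the shares of player $i$, and $t(\omega)$ the transcript prescribed by Step 1. Put $c_j^l=\pi_j^l(\sigma_j(s^l))$ for all $j$ and $l$. The \emph{order} of a history $(\omega,t)$ is the number of speakers whose messages in $t$ and $t(\omega)$ differ.

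\begin{claim}\label{cl:leader}
At a history of order at most $1$ with leader $l$, Step 3 has every player $j$ submit $(l,c_j^l)$.
\end{claim}
Suppose that speaker $d$ alone deviates. Every table is announced by at least two speakers, so there is a conflict, and every conflict involves $d$. The leader lies outside some conflict, so he is not $d$. Thus the leader's tables are correct, as they are when nobody deviates. Correct tables give $T_j^l(w_j^l)-r_j^l(w_j^l)=c_j^l$, which proves the claim.

\begin{claim}\label{cl:private}
Fix $i$ and $l$, and condition on any value of $(x_i(\omega),t(\omega))$. If each $j\ne i$ submits $(l,c_j^l)$, then submitting $(l,c_i^l)$ gives player $i$ utility $u_i(\alpha)$, and no submission gives more.
\end{claim}
The variables with different superscripts are independent, and the conditioning splits by superscript. So consider those with superscript $l$, and drop it. The player's information is a function of two parts.

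The first part is $(\pi_j)_{j\ne i}$ and $(\tau_j,r_j)_{j\notin\{i,l\}}$. Each $\tau_j$ is masked by its own $w_j$, so this part is independent of $s$, $\pi_i$ and the second part. The second part is $c_i$ if $i=l$. Otherwise it is $(w_i,r_i(w_i),T_i)$, which is equivalent to $c_i$ together with $w_i$, $r_i(w_i)$ and the entries $T_i(w)$ for $w\ne w_i$. The latter values are uniform and independent of $(s,\pi_i)$.

Hence $(s,\pi_i)$ is conditioned only on $c_i$. Lemma~\ref{lem:perm} shows that $\sigma(s)\sim\alpha$, and that no ciphertext with label $l$ gives more than $u_i(\alpha)$. An action in the clear, or a ciphertext with another label, gives an action independent of $s$, and this is no better. The claim follows.

\medskip\noindent\emph{Beliefs.}
Let each speaker send each unprescribed message with probability $\eta$, independently, and let $\eta\to0$. A history $(\omega,t)$ has probability $\Pr[\omega]\,\eta^{\mathrm{order}}(1+O(\eta))$. So the limiting belief at an information set after the talk is the prior, restricted to the histories of least order in that set. Trembles in the final submissions do not affect these beliefs.

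\medskip\noindent\emph{Strategies.}
The speakers follow Step 1. Call an information set after the talk \emph{regular} if it contains a history of order at most $1$. At regular sets the players follow Step 3. To define play at the other sets, regard each as a separate agent, whose payoff is its owner's expected utility under the belief just fixed. With play at regular sets held fixed, this is a finite game, and we let the agents play a Nash equilibrium of it. Play is then optimal at every set that is not regular.

\medskip\noindent\emph{Optimality at the remaining sets.}
Let $(x_i,t)$ be a regular set of player $i$. His belief is supported on histories of order at most $1$. At these, all players are at regular sets, so Claim~\ref{cl:leader} describes their submissions, with $l$ determined by $t$. Whether $(\omega,t)$ lies in the support depends only on $(x_i(\omega),t(\omega))$. His belief is therefore a mixture of the conditional distributions in Claim~\ref{cl:private}, and Step 3 is optimal.

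Finally, suppose that a speaker sends an arbitrary message in Step 1. The resulting history has order at most $1$, and its leader is determined by this message and $t(\omega)$. By the two claims he gets at most $u_i(\alpha)$, which is what he gets by following the protocol. On the equilibrium path the profile played is $\sigma(s^1)\sim\alpha$.
\end{proof}

\subsection{Setups that do not depend on the equilibrium}

So far the setup has depended on $\alpha$. This can be avoided in two ways. The first is general but uses long keys. The second, like \cite{HP14}, uses a fixed cipher, and $\alpha$ enters only through the players' strategies.

\begin{corollary}\label{cor:oblivious}
Fix the action sets.
\begin{enumerate}
\item For any finite family of games and rational coarse correlated equilibria, one finite setup serves in Theorem~\ref{thm:main} for the whole family.
\item Let $n\ge3$ and $L\in\NN$. There is a finite setup, using only the permutation cipher, with the following property. In any game, any coarse correlated equilibrium with denominator $L$ is the outcome of an equilibrium with one round of broadcast. This equilibrium is Nash for $n=3$ and sequential for $n\ge4$.
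\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let each dealer run an independent copy of his part of each setup, and label ciphertexts by their copy. The players use only the relevant copy. Given a player's information, a ciphertext from another copy decrypts independently of the others' actions, so it is no better than an action in the clear.

(2) Keep one instance of Protocol 2, with a uniform seed in $\ZZ_L$ drawn by dealer $1$. Let every player, including player $1$, obtain his ciphertext from a table. The setup no longer involves $\sigma$.

If $n\ge4$, use four speakers. Each table is announced at least three times, and its reader takes the most frequent version, breaking ties in a fixed way. One deviator cannot change this version, so Claim~\ref{cl:leader} holds without a leader. The rest of the proof of Theorem~\ref{thm:broadcast} is unchanged.

If $n=3$, add to each key $k_j$ independent permutations $\rho_j^l$ for $l\ne j$, where $\rho_j^l$ is shown only to $l$. Along with his tables, each player $l$ privately samples $b^l\sim\alpha$ and announces $\rho_j^l(b_j^l)$ for $j\ne l$. If no tables conflict, the players use the tables. Otherwise the leader $l$ plays $b_l^l$ in the clear, and the others submit his ciphertexts. A deviator either leaves the tables intact, or causes a conflict and is not the leader. In both cases the others play a sample from $\alpha$, and his only relevant information is one permutation ciphertext of his own component. Lemma~\ref{lem:perm} shows that he does not gain.
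\end{proof}

\paragraph{Strategic equivalence.}
As in \cite{HP14}, blinding creates no further equilibria.

\begin{corollary}\label{cor:equiv}
For a finite game with at least two players, the following sets of utility profiles coincide: those of coarse correlated equilibria; those of Nash equilibria of blinded extensions; and those of sequential equilibria of blinded extensions with at most one round of broadcast.
\end{corollary}
\begin{proof}
In any extension, a player may follow his strategy during the talk and then submit a fixed action in the clear. This does not change the others' actions. Hence every Nash outcome is a coarse correlated equilibrium. Theorem~\ref{thm:main} gives the rest.
\end{proof}

\subsection{Remarks on efficiency}
Neither protocol uses general multi-party computation. In Protocol 1 a key is one $2\times2$ matrix over $\FF_q$, and decryption takes at most two matrix-vector products and one lookup in the public table $h$. The table is found by random choice. In Protocol 2 each speaker broadcasts $O(nL)$ actions.

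\section{Limits of blinding with independent keys}\label{sec:limits}

All the results of this section come from one game. They hold for Nash equilibrium, and they allow infinite setups that depend on the game. Here subscripts on $a$, $b$, $P$ and $Q$ denote coordinates in $\RR^2$.

In the game $\Gamma_2$, player $1$ chooses $a\in\{\pm1\}^2$ and player $2$ chooses $b\in\{\pm1\}^2$. Their utilities are the bilinear forms
\[ U(a,b)=a_1b_1+a_1b_2-a_2b_2,\qquad V(a,b)=a_1b_1-a_2b_2 . \]
For $n\ge3$, the game $\Gamma_n$ has $n-2$ further players, each with one action. Player $3$ gets $1$ if $a\ne b$ and $0$ otherwise, and any remaining players get $0$. Let $\alpha^*$ be the uniform distribution on profiles with $a=b$. It is a coarse correlated equilibrium in which everyone gets $0$.

We use two observations. First, each of players $1$ and $2$ can secure $0$ at any point by \emph{opting out}, that is, by playing a uniformly random action in the clear. Second, both forms are nondegenerate, so for $v\in\RR^2$,
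\begin{equation}\label{eq:nondeg}
v\ne0\quad\Longrightarrow\quad \max_{a\in\{\pm1\}^2}U(a,v)>0\ \text{ and }\ \max_{b\in\{\pm1\}^2}V(v,b)>0 .
\end{equation}

\begin{lemma}\label{lem:trace}
Let $\mu,\nu$ be probability measures on standard Borel spaces, and let $P(x,y)$ and $Q(x,y)$ be bounded measurable functions with values in $\RR^2$. Suppose that
\[ \int U\big(P(x',y),Q(x,y)\big)\,d\nu(y)=0,\qquad \int V\big(P(x,y),Q(x,y')\big)\,d\mu(x)=0 \]
for almost all $(x,x')$ and $(y,y')$ respectively. Then $\iint P_1Q_1\,d\mu\,d\nu=0$.
\end{lemma}
\begin{proof}
View $P_1,P_2,Q_1,Q_2$ as kernels of Hilbert--Schmidt operators from $L^2(\nu)$ to $L^2(\mu)$; in the finite case these are just matrices. Let $R_e=Q_e^*$. The hypotheses say that
\[ P_2R_2=P_1R_1+P_1R_2,\qquad R_1P_1=R_2P_2 . \]
Put $X=P_1R_1$ and $Y=P_2R_1$, which are of trace class. Then
\[ YX=P_2(R_2P_2)R_1=(P_1R_1+P_1R_2)P_2R_1=XY+P_1(R_1P_1)R_1=XY+X^2 . \]
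Hence $\tr X^{j+2}=\tr\big(X^j(YX-XY)\big)=0$ for all $j\ge0$. By Lidskii's theorem (see \cite{Sim05}), the trace of a trace-class operator is the absolutely convergent sum of its eigenvalues, counted with algebraic multiplicity. So all power sums of degree at least $2$ of the eigenvalues of $X$ vanish, which forces all the eigenvalues to be zero. Thus $\iint P_1Q_1=\tr X=0$.
\end{proof}

\subsection{Two players cannot always match the distribution}

\begin{theorem}\label{thm:two}
In any blinded extension of $\Gamma_2$, every Nash equilibrium with utilities $(0,0)$ satisfies $\E[a_1b_1]=0$. In particular, $\alpha^*$ is never an equilibrium outcome.
\end{theorem}
\begin{proof}
Let $x\sim\mu$ be the share that dealer $2$ gives to player $1$, and let $y\sim\nu$ be the share that dealer $1$ gives to player $2$. These are independent. Fix a transcript $t$. We show that $\E[a_1b_1\mathbf 1_t]=0$, where $\mathbf 1_t$ indicates that the transcript is $t$. Summing over $t$ then proves the theorem.

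Define $P(x,y)$ by the following experiment. Run dealer $1$ conditioned on $y$. Run player $1$'s equilibrium strategy with his share from this dealer and with $x$, feeding it player $2$'s messages from $t$. If his own messages agree with $t$, output the action $a$ that results from his submission; otherwise output $0$. Let $P(x,y)$ be the expected output. Define $Q(x,y)$ symmetrically, by running dealer $2$ conditioned on $x$ and player $2$'s strategy with $y$.

Given $(x,y)$, the two dealers and the two players' coins are independent. So if the players run their strategies with values $x'$ and $y'$ in place of $x$ and $y$, then for $e,f\in\{1,2\}$,
\begin{equation}\label{eq:factor}
\E[a_eb_f\mathbf 1_t\mid x,y]=P_e(x',y)\,Q_f(x,y').
\end{equation}

\emph{Deviations in the clear.} Player $1$ can send his messages from $t$ regardless of his shares. If the transcript is $t$ he plays some action $a(x)$ in the clear, and otherwise he opts out. This earns $\int U\big(a(x),\int Q(x,y)\,d\nu(y)\big)\,d\mu(x)$, which must be at most $0$ for every choice of $a(\cdot)$. By \eqref{eq:nondeg}, and the same argument for player $2$,
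\begin{equation}\label{eq:bal}
\int Q(x,y)\,d\nu(y)=0\ \text{ for a.e.\ }x,\qquad \int P(x,y)\,d\mu(x)=0\ \text{ for a.e.\ }y .
\end{equation}

\emph{Deviations with a false share.} Let $K(x',x)=\int U(P(x',y),Q(x,y))\,d\nu(y)$. Player $1$ can draw a fresh $x'\sim\mu$ and run his strategy with $x'$ in place of $x$. He makes the resulting submission if the transcript is $t$ and $K(x',x)>0$, and otherwise opts out. By \eqref{eq:factor} this earns $\iint\max(K,0)$, so $K\le0$ almost everywhere. By \eqref{eq:bal}, $\int K(x',x)\,d\mu(x')=0$. Hence $K=0$ almost everywhere.

In the same way, $\int V(P(x,y),Q(x,y'))\,d\mu(x)$ is at most $0$ almost everywhere, and its integral over $y'$ is $0$. So it also vanishes. Lemma~\ref{lem:trace} and \eqref{eq:factor} now give $\E[a_1b_1\mathbf 1_t]=\iint P_1Q_1=0$.
\end{proof}

\subsection{Three or more players may need to talk}

\begin{corollary}\label{cor:talk}
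For $n\ge3$, no blinded extension of $\Gamma_n$ without talk has a Nash equilibrium with the utility profile of $\alpha^*$.
\end{corollary}
\begin{proof}
In such an equilibrium player $3$ gets $0$, so $a=b$ almost surely and $\E[a_1b_1]=1$. Players $3,\dots,n$ have no influence on $a$ or $b$. Merging their dealers into dealer $1$ gives an equilibrium of an extension of $\Gamma_2$ with utilities $(0,0)$. This contradicts Theorem~\ref{thm:two}.
\end{proof}

\subsection{Three players may need more than each other's keys}

\begin{theorem}\label{thm:three}
No blinded extension of $\Gamma_3$ with an open setup has a Nash equilibrium with the utility profile of $\alpha^*$, even if both broadcast and private channels are available.
\end{theorem}
\begin{proof}
Suppose there is one. Compare equilibrium play with \emph{noisy play}, in which player $3$ sends independent uniformly random messages while the others keep their strategies. In noisy play $a=b$ almost surely, since otherwise player $3$ would gain by deviating to it. Consider the joint distribution of the keys, the messages, and the coins of players $1$ and $2$. The talk is finite, so its equilibrium version has bounded density with respect to its noisy version.

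Let $\kappa$ consist of $k_3$ and the messages seen by both players $1$ and $2$. Let $x$ be the rest of player $1$'s final view, namely $k_2$, his coins, and his private messages to and from player $3$. Define $y$ likewise for player $2$, so that $y$ includes $k_1$. In noisy play, players $1$ and $2$ run a two-party protocol whose private inputs are independent. Hence, given $\kappa$, the pair $(x,y)$ has a product distribution $\mu\times\nu$. In equilibrium, given $\kappa$, it has a bounded density $w(x,y)$ with respect to $\mu\times\nu$.

Both players know $\kappa$ and can opt out. So for almost every $\kappa$, they get $0$ conditionally on $\kappa$, and no change of submission gives either of them more. Fix such a $\kappa$. Both actions are functions of $(x,y)$, and they agree $\mu\times\nu$-almost everywhere. Let $P(x,y)\in\{\pm1\}^2$ be their common value, and put $Q=wP$.

Deviations in the clear and \eqref{eq:nondeg} give
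\begin{equation}\label{eq:bal2}
\int Q(x,y)\,d\nu(y)=0\ \text{ for a.e.\ }x,\qquad \int Q(x,y)\,d\mu(x)=0\ \text{ for a.e.\ }y .
\end{equation}
Player $1$ can also draw $x'\sim\mu$ and submit what he would submit with view $x'$. His key is part of $y$, so his action is then $P(x',y)$. Since he can opt out whenever this is unprofitable,
\[ \int U\big(P(x',y),Q(x,y)\big)\,d\nu(y)\le0\quad\text{for a.e.\ }(x,x'). \]
By \eqref{eq:bal2} the integral of the left side over $x$ is $0$, so equality holds almost everywhere. The same argument for player $2$ gives $\int V(Q(x,y),P(x,y'))\,d\mu(x)=0$ for almost all $(y,y')$. As $V$ is symmetric, Lemma~\ref{lem:trace} applies and gives $\iint P_1Q_1=0$. But $\iint P_1Q_1=\iint w=1$.
\end{proof}

\begin{remark}
For $n\ge4$ and rational $\alpha$, an open setup with private channels does suffice for Nash equilibrium, by the method of \cite{HP14}. Each permutation key is known to at least three players. A perfectly secure computation tolerating one corruption \cite{BGW88} recovers the keys by majority, samples from $\alpha$, and gives each player his ciphertext. Lemma~\ref{lem:perm} then applies. So for rational equilibria, three is the only number of players for which open setups can fail to give the payoffs.
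\end{remark}

\section{Conclusion}

Blinded games achieve all coarse correlated equilibrium payoffs for any number of players, unconditionally and in sequential equilibrium, even when the keys are independent. The least number of rounds that always suffices is zero for two players and one for three or more.

Like \cite{HP14}, we have considered only deviations by one player. It would be interesting to know which coalitions independent keys can withstand, and whether the game-independent setups of Corollary~\ref{cor:oblivious}(1) can be made short.

\appendix
\section{Irrational probabilities}\label{app:real}

We complete the proof of Theorem~\ref{thm:silent}. Let $\alpha$ be irrational, with support $S$, so that $|S|\ge2$. As before, players $2,\dots,n$ are not tight. We write $\alpha$ as an exact average of nearby rational distributions. We choose these at random, in such a way that player $1$'s deviations keep the form required by Lemma~\ref{lem:basic}(1). Let $\Sigma=\diag\alpha-\alpha\times\alpha$, viewed as an $S\times S$ matrix.

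\begin{lemma}\label{lem:round}
There are constants $c,C>0$, depending only on $\alpha$, with the following property. For every $m$ and every $v\in\RR^S$ with coordinate sum $1$, there is a finitely supported random vector $\beta\in\frac1m\ZZ^S$ with coordinate sum $1$, mean $v$, covariance matrix $(c/m^2)\Sigma$, and $\|\beta-v\|_\infty\le C/m$.
\end{lemma}
\begin{proof}
The polytope of vectors with coordinate sum $m$ lying between $\lfloor mv\rfloor$ and $\lceil mv\rceil$ has integer vertices. So there is a random vertex $y$ with mean $mv$. Its covariance matrix $M$ has zero row sums and entries in $[-1,1]$.

Let $c=1/\min_{a\ne b}\alpha(a)\alpha(b)$, the minimum being over $S$. Put $w_{ab}=c\,\alpha(a)\alpha(b)+M_{ab}$, which lies in $[0,c+1]$. Summing over unordered pairs of distinct elements of $S$, we have
\[ c\Sigma-M=\sum_{\{a,b\}}w_{ab}\,(e_a-e_b)(e_a-e_b)^{\mathsf T}, \]
because the two sides have zero row sums and agree off the diagonal. Let $J=\lceil\sqrt{c+1}\,\rceil$. Take independent symmetric variables $\eta_{ab}\in\{0,\pm J\}$ of variance $w_{ab}$, independent of $y$. Then $\beta=\big(y+\sum\eta_{ab}(e_a-e_b)\big)/m$ works, with $C=1+|S|J$.
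\end{proof}

Let $m=q+1$ for a large prime $q$. Put $\xi_0=0$. For $\ell\ge1$, given the past, draw $\beta_\ell$ by Lemma~\ref{lem:round} with $v=\alpha-2\xi_{\ell-1}$, and let $\xi_\ell=\beta_\ell-v$. Thus
\[ \beta_\ell=\alpha+\xi_\ell-2\xi_{\ell-1}. \]
For large $m$, every $\beta_\ell$ lies in $B=\{\beta\in B_m:\|\beta-\alpha\|_\infty\le3C/m\}$. The $\xi_\ell$ for $\ell\ge1$ are bounded martingale differences with covariance $(c/m^2)\Sigma$. Hence
\begin{equation}\label{eq:levels}
\sum_{\ell\ge1}2^{-\ell}\beta_\ell=\alpha\ \text{ always},\qquad
\E\beta_\ell=\alpha,\qquad
\E[\beta_\ell\times\beta_{\ell'}]=\alpha\times\alpha+\theta_{\ell\ell'}\Sigma,
\end{equation}
where $|\theta_{\ell\ell'}|\le5c/m^2$. The first identity holds because the sum telescopes.

\paragraph{The setup.}
The setup is open. The key $k_1$ is $(\beta_\ell,g_\ell)_{\ell\ge1}$, where the $g_\ell$ are uniform in $G$ and independent of everything else. For $i\ge2$, the key $k_i=(\gamma_i,\rho_i)$ is uniform in $G\times\{0,1\}^{\NN}$. Let $\ell(\rho)$ be the position of the first $1$ in $\rho$, and set $\ell(\rho)=1$ if there is none. The intended profile is
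\[ a=h_{\beta_\ell}(g_\ell\gamma_2\cdots\gamma_n\,o),\qquad \ell=\ell(\rho_2\oplus\dots\oplus\rho_n). \]

A ciphertext of player $1$ is a pair $(\ell',z')\in\NN\times Z$. It decrypts to the first component of $h_{\beta_{\ell'}}(g_{\ell'}z')$. He submits $(\ell,\gamma_2\cdots\gamma_n\,o)$.

A ciphertext of player $i\ge2$ consists of a sequence $(\beta'_j,g'_j)_{j\ge1}$ in $B\times G$, a point $z'\in Z$ and a string $\rho'$. It decrypts to the $i$th component of $h_{\beta'_j}(g'_j\gamma_iz')$, where $j=\ell(\rho'\oplus\rho_i)$. He submits the sequence $(\beta_j,\,g_j\gamma_2\cdots\gamma_{i-1})_{j\geq1}$, the point $\gamma_{i+1}\cdots\gamma_n\,o$, and the sum modulo $2$ of the strings other than $\rho_i$.

If all players comply, the profile played is $a$.

\paragraph{Player 1.}
Fix the other keys, and with them his prescribed submission $(\ell,z)$. Since $\E\beta_\ell=\alpha$, we have $a\sim\alpha$, so no action in the clear is profitable. Suppose he submits $(\ell',z')\ne(\ell,z)$, and let $a'=h_{\beta_{\ell'}}(g_{\ell'}z')$.

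If $\ell'\ne\ell$, then $(a,a')$ has distribution $\E[\beta_\ell\times\beta_{\ell'}]$. If $\ell'=\ell$, then by Lemma~\ref{lem:color}(2) it has distribution $(m\E[\beta_\ell\times\beta_\ell]-\diag\alpha)/(m-1)$. By \eqref{eq:levels}, both have the form
\[ \alpha\times\alpha+\lambda\Sigma=\lambda\diag\alpha+(1-\lambda)\,\alpha\times\alpha, \]
with $\lambda=\theta_{\ell\ell'}$ and $\lambda=(m\theta_{\ell\ell}-1)/(m-1)$ respectively. For large $m$ we have $\lambda\le1$, and Lemma~\ref{lem:basic}(1) shows that he does not gain.

\paragraph{Player $i\ge2$.}
Fix the other keys. The level $\ell$ takes each value $j$ with probability $2^{-j}$, and given the level, $a\sim\beta_\ell$. By \eqref{eq:levels} we have $a\sim\alpha$, so again no action in the clear is profitable.

Fix any ciphertext, and condition also on $\rho_i$. The prescribed ciphertext and this one then decrypt to the $i$th components of $h_\beta(g\gamma_iz)$ and $h_{\beta'}(g'\gamma_iz')$, for fixed triples $(\beta,g,z)$ and $(\beta',g',z')$ in $B\times G\times Z$. If the triples are equal, his utility is unchanged. If not, Lemma~\ref{lem:color}(3) shows that the deviation earns
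\[ u_i(\beta'_i\times\beta_{-i})+o(1)=u_i(\alpha_i\times\alpha_{-i})+o(1), \]
while complying earns $u_i(\beta)=u_i(\alpha)+o(1)$. The errors tend to $0$ uniformly as $m\to\infty$. Since player $i$ is not tight, the deviation is unprofitable for large $m$. This completes the proof of Theorem~\ref{thm:silent}. \qed

\end{document}
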